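\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}

\title{A short proof of cloaking using complementary media\\ in the quasistatic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
H.-M. Nguyen proved that a shell of complementary medium, together with a suitable core, hides a Lipschitz inhomogeneity as the loss in the shell tends to $0$. We give a short, self-contained proof of this theorem. The main observation is that the field plus its reflection, weighted by the lossy coefficient of the shell, satisfies an exact homogeneous Neumann condition. One monotonicity computation shows that this sum is small in the cloaked region, and one test function bounds the cloaking error in terms of it. No unique continuation theorem is quoted, and no Carleman estimate, separation of variables, or auxiliary transmission problem is needed.
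\end{abstract}

\section{Introduction}

Materials with a negative index, whose theory goes back to Veselago \cite{Veselago}, can cancel the effect of an adjacent ordinary medium. Lai, Chen, Zhang, and Chan \cite{Lai} proposed to hide an object in this way, by placing its negative mirror image next to it. The resulting equation is not coercive, and its solutions may blow up near the cloak when the loss tends to $0$. The first rigorous result on such a device is due to Nguyen \cite{Ng-Cloaking}. Our purpose is to give a simpler proof of it.

\medskip
We recall the device of \cite{Ng-Cloaking}. Write $B_r$ for the open ball of radius $r$ about the origin of $\mR^d$. The object is a real symmetric\footnote{Symmetry is tacit in \cite{Ng-Cloaking}, where both the energy estimate and the quoted three spheres inequality rely on it. It is stated explicitly in \cite[Section 3]{Ng-Survey}.} matrix field $a$ in $B_{2r_2}\setminus B_{r_2}$. For $r_3>2r_2$, let $b$ be the extension of $a$ by $I$ to $B_{r_3}\setminus B_{r_2}$. The hypotheses are that, for some $\Lambda\ge1$ and $L\ge0$,
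\begin{equation}\label{cond-b}
\Lambda^{-1}I\le b\le\Lambda I\quad\mbox{ and }\quad b\mbox{ is Lipschitz with constant }L.
\end{equation}
Put $r_1=r_2^2/r_3$ and $F(x)=r_2^2x/|x|^2$, so that $F$ maps $B_{r_2}\setminus\bar B_{r_1}$ onto $B_{r_3}\setminus\bar B_{r_2}$. The push-forward of a matrix field $M$ by a diffeomorphism $T$ is
\[
T_*M=\frac{DT\,M\,DT^{\top}}{|\det DT|}\circ T^{-1}.
\]
With loss $\delta\in(0,1)$, the object and the cloak form the medium $s_\delta A$, where
\begin{equation}\label{def-A}
A=\begin{cases}
b&\mbox{in }B_{r_3}\setminus B_{r_2},\\
(F^{-1})_*b&\mbox{in }B_{r_2}\setminus B_{r_1},\\
(r_3^2/r_2^2)^{d-2}I&\mbox{in }B_{r_1},\\
I&\mbox{elsewhere},
\end{cases}
\qquad
s_\delta=\begin{cases}
-1+i\delta&\mbox{in }B_{r_2}\setminus B_{r_1},\\
1&\mbox{elsewhere}.
\end{cases}
\end{equation}
Let $\Omega$ be a smooth bounded open set containing $\bar B_{r_3}$. For $f\in L^2(\Omega)$, define $u_\delta,u\in H^1_0(\Omega)$ by
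\begin{equation}\label{eq-u}
\dive(s_\delta A\nabla u_\delta)=f\quad\mbox{ and }\quad\Delta u=f\quad\mbox{ in }\Omega.
\end{equation}
The Lax--Milgram lemma applies to the first problem because
\begin{equation}\label{coercive}
\operatorname{Re}\big[(\delta-2i)s_\delta\big]=\delta\quad\mbox{ in }\Omega.
\end{equation}

We prove the following statement.

\begin{theorem}\label{thm1}
Let $d\ge2$ and assume \eqref{cond-b}. There is $\ell>2$, determined by $d$, $\Lambda$, and $r_2L$, with the following property. If $r_3>\ell r_2$, $f\in L^2(\Omega)$, and $\supp f\subset\Omega\setminus B_{r_3}$, then
\begin{equation}\label{key-point}
\|u_\delta-u\|_{H^1(\Omega\setminus\bar B_{r_3})}\le C\delta^{1/6}\|f\|_{L^2(\Omega)}\quad\mbox{ for }0<\delta<1,
\end{equation}
where $C$ does not depend on $\delta$ or $f$.
\end{theorem}

This contains \cite[Theorem 1]{Ng-Cloaking}, which asserts weak convergence for $d=2,3$ under the same hypotheses. Rates of convergence are already known \cite[Section 3]{Ng-Survey}, and we do not try to optimize the exponent. The contribution of this paper is the proof.

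\medskip
As in \cite{Ng-Complementary,Ng-Cloaking}, we use the reflected field $u_{1,\delta}=u_\delta\circ F^{-1}$. The earlier proofs study $u_\delta-u_{1,\delta}$, which vanishes on $\partial B_{r_2}$ and has there a small flux, controlled only in $H^{-1/2}$. We study instead
\[
v_\delta=u_\delta+(-1+i\delta)u_{1,\delta},
\]
which has a small trace on $\partial B_{r_2}$ and \emph{no} flux through it. This has two consequences. First, the inner sphere contributes a term of favorable sign to Rellich's identity. The frequency function can therefore be used directly in the annulus, and it yields at once an interpolation inequality with exponent greater than $1/2$ (Lemma~\ref{lem1}). Second, $v_\delta$ is exactly what appears when \eqref{eq-u} is tested against a function that is folded in the same way as the medium. This gives identity \eqref{error} for the cloaking error, in which there are no boundary terms.

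\medskip
For comparison, the proof in \cite{Ng-Cloaking} quotes the three spheres inequality for Lipschitz coefficients from \cite{ARRV} and improves its exponent by separation of variables. To apply it, one extends $b$ into $B_{r_2}$ and corrects the flux by solving an auxiliary problem. One then removes a singular part of $u_\delta$, found by a second series expansion, and estimates the jumps of the remainder across two spheres in $H^{\pm1/2}$. Nguyen and Nguyen \cite{NgNg} treat the Helmholtz equation by means of a three spheres inequality for Cauchy data, which they derive from a Carleman estimate. The survey \cite{Ng-Survey} streamlines the removal of the singularity, but still relies on a three spheres inequality and on estimates for transmission problems. For Maxwell's equations see \cite{Ng-Maxwell}, and for the physical background see \cite{McPhedranMilton}. Beyond basic facts on Sobolev spaces, the only result quoted below is $H^2$ regularity for the Neumann problem.

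Several of our tools are borrowed. The glued function $W_\delta$ in \eqref{def-W} is Nguyen's, in the form given in \cite[Section 2]{Ng-Survey}. The folding map is that of \cite{Folded}, and reflected test functions are familiar from T-coercivity \cite{BCC}. The frequency function is due to Almgren \cite{Almgren} and, for variable coefficients, to Garofalo and Lin \cite{GarofaloLin}. Step~1 in the proof of Lemma~\ref{lem1} adapts their computation, which also underlies the inequality of \cite{ARRV}, to an annulus. Discarding a signed boundary term in this computation is a known device in unique continuation at the boundary \cite{AEK}.

\medskip
Section~\ref{sect-pre} establishes the interpolation inequality, and Section~\ref{sect-proof} deduces Theorem~\ref{thm1} from it.

\section{Preliminaries}\label{sect-pre}

A dilation by $r_2$ preserves the form of \eqref{def-A} and replaces $L$ by $r_2L$. From now on we therefore take
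\[
r_2=1,\qquad r_3=R,\qquad r_1=1/R,
\]
and we write $D_r=B_r\setminus\bar B_1$. Thus $b=I$ in $D_R\setminus D_2$. The product $\xi\cdot\eta=\sum_k\xi_k\eta_k$ is bilinear on $\mC^d$.

\begin{lemma}\label{lem1}
There is $\ell=\ell(d,\Lambda,L)>2$ such that the following holds for $R>\ell$. If $v\in H^1(D_R)$ satisfies
\begin{equation}\label{Neumann}
\int_{D_R}b\nabla v\cdot\nabla\varphi=0\quad\mbox{ for all }\varphi\in H^1_0(B_R),
\end{equation}
then, with $C$ independent of $v$,
\begin{equation}\label{interpolation}
\|\nabla v\|_{L^2(D_2)}\le C\,\|v\|_{L^2(\partial B_1)}^{2/3}\,\|\nabla v\|_{L^2(D_R)}^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $b$ is real, it is enough to treat real $v$. Set
\[
\nu=x/|x|,\qquad\mu=b\nu\cdot\nu,\qquad q=b\nabla v\cdot\nabla v,\qquad j=b\nabla v\cdot\nu.
\]
Condition \eqref{Neumann} says that $\dive(b\nabla v)=0$ in $D_R$ and $j=0$ on $\partial B_1$. On a smooth bounded domain, a weak solution of the homogeneous Neumann problem with symmetric, Lipschitz, uniformly elliptic coefficients and right-hand side in $L^2$ belongs to $H^2$ \cite[Section 2.2.2]{Grisvard}. Applying this to $v$ cut off near $\partial B_R$, we get $v\in H^2(D_r)$ for every $r<R$. The vector fields to which we apply the divergence theorem below are thus in $W^{1,1}(D_r)$.

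For $1\le r<R$, define
\[
H(r)=\int_{\partial B_r}\mu v^2,\qquad
E(r)=\int_{D_r}q=\int_{\partial B_r}vj,\qquad
J(r)=\int_{\partial B_r}\frac{j^2}{\mu},
\]
and let $E(R)=\int_{D_R}q$. The functions $H$ and $E$ are absolutely continuous, and relations involving their derivatives are meant almost everywhere. By the Cauchy--Schwarz inequality and the pointwise bound $j^2\le\mu q$,
\begin{equation}\label{CS}
E^2\le HJ\le HE'.
\end{equation}
We may assume that $E(2)>0$. Since $E$ is nondecreasing, the set of $r<R$ with $E(r)>0$ is an interval containing $[2,R)$. On this interval $H>0$ by \eqref{CS}, and we define the frequency
\[
N(r)=\frac{rE(r)}{H(r)},\qquad n=N(2).
\]

\noindent\underline{Step 1:} \emph{The derivative of $N$.} The Lipschitz field $Z=bx/\mu$ satisfies $Z\cdot\nu=|x|$ and $Z\cdot\nabla v=|x|j/\mu$. Hence
\[
Y=qZ-2(Z\cdot\nabla v)\,b\nabla v\quad\mbox{ satisfies }\quad Y\cdot\nu=|x|\,(q-2j^2/\mu).
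\]
As $b$ is symmetric and $\dive(b\nabla v)=0$, the second derivatives of $v$ cancel in $\dive Y$. This is Rellich's identity:
\[
\dive Y=q\dive Z+\big((Z\cdot\nabla)b\big)\nabla v\cdot\nabla v-2\,(DZ\,b\nabla v)\cdot\nabla v.
\]
Outside $B_2$ we have $b=I$ and $Z=x$, so there $\dive Y=(d-2)q$ and $\dive(b\nu)=(d-1)\mu/|x|$. Consequently, for some $K=K(d,\Lambda,L)>0$ \emph{independent of $R$},
\[
\dive(b\nu)\le\Big(\frac{d-1}{|x|}+K\mathbf 1_{D_2}\Big)\mu
\quad\mbox{ and }\quad
\dive Y\ge\big(d-2-K\mathbf 1_{D_2}\big)q.
\]
Differentiating $H(r)-H(1)=\int_{D_r}\dive(v^2b\nu)$, we obtain
\begin{equation}\label{dH}
H'\le2E+\Big(\frac{d-1}{r}+K\mathbf 1_{\{r<2\}}\Big)H.
\end{equation}
On $\partial B_1$, the Neumann condition gives $Y\cdot\nu=q\ge0$. Therefore
\begin{equation}\label{dE}
r(E'-2J)=\int_{\partial B_r}Y\cdot\nu\ge\int_{D_r}\dive Y\ge(d-2)E-KE(\min\{r,2\}).
\end{equation}
Insert \eqref{dH} and \eqref{dE} in $N'/N=1/r+E'/E-H'/H$. Since $J/E\ge E/H$ by \eqref{CS}, what remains is
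\begin{equation}\label{dN}
\frac{N'}{N}\ge-K\,\frac{E(\min\{r,2\})}{rE(r)}-K\mathbf 1_{\{r<2\}}.
\end{equation}

\noindent\underline{Step 2:} \emph{The range $1<r<2$.} Here \eqref{dN} gives $N'\ge-2KN$, so $N\le e^{2K}n$ wherever $E>0$. Hence $E\le e^{2K}nH$, and this is trivially true where $E=0$. By \eqref{dH},
\[
H'\le(2e^{2K}n+d+K)H\quad\mbox{ in }(1,2).
\]
Put $\kappa=2e^{2K}+1$. Since $E(2)=nH(2)/2\le e^nH(2)$, Gronwall's inequality yields
\begin{equation}\label{inner}
E(2)\le e^{d+K}\,e^{\kappa n}H(1).
\end{equation}

\noindent\underline{Step 3:} \emph{The range $2<r<R$.} Here \eqref{dN} and \eqref{CS} give
\[
N'\ge-\frac{KE(2)}{H}\ge-KE(2)\,\frac{E'}{E^2}.
\]
As $\int_2^rE'/E^2\le1/E(2)$, it follows that $N\ge n-K$. By \eqref{CS} again, $E'/E\ge E/H\ge(n-K)/r$. Integrating over $(2,R)$, we find
\begin{equation}\label{outer}
E(2)\le(R/2)^{K-n}E(R).
\end{equation}

Now take $\ell=2e^{2\kappa}$. If $R>\ell$, then $e^{2\kappa n}(R/2)^{-n}\le1$, so multiplying \eqref{outer} by the square of \eqref{inner} eliminates $n$:
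\[
E(2)^3\le e^{2(d+K)}R^K\,H(1)^2E(R).
\]
By the ellipticity of $b$, this is \eqref{interpolation}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sect-proof}

Let $R>\ell$, with $\ell$ from Lemma~\ref{lem1}. Constants $C$ do not depend on $\delta$ or $f$. Set
\[
u_{1,\delta}(x)=u_\delta(x/|x|^2)\ \mbox{ in }D_R,\qquad
u_{2,\delta}(x)=u_\delta(x/R^2)\ \mbox{ in }B_R,
\]
and define
\begin{equation}\label{def-W}
v_\delta=u_\delta+(-1+i\delta)u_{1,\delta}\ \mbox{ in }D_R,\qquad
W_\delta=\begin{cases}
u_\delta&\mbox{in }\Omega\setminus B_R,\\
u_\delta-u_{1,\delta}+u_{2,\delta}&\mbox{in }D_R,\\
u_{2,\delta}&\mbox{in }B_1.
\end{cases}
\end{equation}
We have $u_{1,\delta}=u_\delta$ on $\partial B_1$ and $u_{1,\delta}=u_{2,\delta}$ on $\partial B_R$. Hence $v_\delta=i\delta u_\delta$ on $\partial B_1$, and $W_\delta\in H^1_0(\Omega)$.

\medskip
Consider the folding map
\[
T(x)=\begin{cases}
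x&\mbox{for }|x|\ge1,\\
x/|x|^2&\mbox{for }1/R\le|x|\le1,\\
R^2x&\mbox{for }|x|\le1/R.
\end{cases}
\]
It is continuous, and it is a diffeomorphism on each of the three pieces. By \eqref{def-A}, it pushes $A$ forward to $b$ from the second piece and to $I$ from the third. If $\varphi\in H^1_0(\Omega)$, then $\varphi\circ T\in H^1_0(\Omega)$ and $f\,(\varphi\circ T)=f\varphi$. Testing the equation of $u_\delta$ with $\varphi\circ T$ and changing variables on each piece, we obtain
\begin{equation}\label{folded}
\int_{\Omega\setminus B_R}\nabla u_\delta\cdot\nabla\varphi
+\int_{D_R}b\nabla v_\delta\cdot\nabla\varphi
+\int_{B_R}\nabla u_{2,\delta}\cdot\nabla\varphi
=-\int_\Omega f\varphi.
\end{equation}
We use this identity twice.

\medskip
First let $\varphi\in H^1_0(B_R)$. Since $f=0$ in $B_R$ and $u_{2,\delta}$ is harmonic there, every term of \eqref{folded} other than the second vanishes. Thus $v_\delta$ satisfies \eqref{Neumann}. As $v_\delta=i\delta u_\delta$ on $\partial B_1$, Lemma~\ref{lem1} and the trace inequality give
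\begin{equation}\label{small-v}
\|\nabla v_\delta\|_{L^2(D_2)}\le C\delta^{2/3}\|u_\delta\|_{H^1(\Omega)}.
\end{equation}

Next let $\varphi\in H^1_0(\Omega)$ be arbitrary. The right-hand side of \eqref{folded} equals $\int_\Omega\nabla u\cdot\nabla\varphi$. The left-hand side becomes $\int_\Omega\nabla W_\delta\cdot\nabla\varphi$ if $b\nabla v_\delta$ is replaced by $\nabla(u_\delta-u_{1,\delta})=\nabla v_\delta-i\delta\nabla u_{1,\delta}$. Since $b=I$ outside $D_2$, this means that
\begin{equation}\label{error}
\int_\Omega\nabla(W_\delta-u)\cdot\nabla\varphi
=\int_{D_2}(I-b)\nabla v_\delta\cdot\nabla\varphi
-i\delta\int_{D_R}\nabla u_{1,\delta}\cdot\nabla\varphi.
\end{equation}
Choose $\varphi=\overline{W_\delta-u}$. By \eqref{small-v} and Poincar\'e's inequality,
\begin{equation}\label{small-W}
X:=\|W_\delta-u\|_{H^1(\Omega)}\le C\delta^{2/3}\|u_\delta\|_{H^1(\Omega)}.
\end{equation}

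Finally, test the equation of $u_\delta$ with $(\delta-2i)\bar u_\delta$ and take real parts. By \eqref{coercive}, and because $u_\delta=W_\delta$ wherever $f\ne0$,
\begin{equation}\label{energy}
\delta\|u_\delta\|_{H^1(\Omega)}^2\le C\Big|\int_\Omega f\,\overline{W_\delta}\Big|
\le C\|f\|_{L^2(\Omega)}\big(X+\|f\|_{L^2(\Omega)}\big).
\end{equation}
From \eqref{small-W} and \eqref{energy},
\[
X^2\le C\delta^{1/3}\|f\|_{L^2(\Omega)}\big(X+\|f\|_{L^2(\Omega)}\big),
\]
and so $X\le C\delta^{1/6}\|f\|_{L^2(\Omega)}$ by Young's inequality. Since $W_\delta=u_\delta$ outside $B_R$, this proves \eqref{key-point}. \hfill$\Box$

\end{document}
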